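\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Slit L\"owner Chains Seen from One Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C35, 34M99, 60J67}
\keywords{L\"owner equation, slit L\"owner chain, driving function, SLE}

\begin{abstract}
Ivanov, Tochin and Vasil'ev proved that the hulls of a general slit L\"owner
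chain can be reproduced, locally in time and in a unique way, by any other
normalized pair of vector fields. We give a short proof that follows the
trajectory of a single point. It rests on an identity for cubic polynomials
and on the monotonicity of one angle. The same argument gives the reduction to
the radial equation and the local equivalence with radial $SLE$.
\end{abstract}

\maketitle

\section{Introduction}

L\"owner's equation \cite{Loewner} encodes a growing slit by a real function
of time. Schramm \cite{Schramm} took this function to be a Brownian motion and
obtained the random curves now called $SLE$. The radial, chordal and dipolar
forms of the equation differ in the normalization of the conformal maps, and
all three belong to the general L\"owner theory of \cite{BCD,CDG}.

Within that theory, Ivanov, Tochin and Vasil'ev \cite{ITV} introduced
\emph{general slit L\"owner chains}. Such a chain is given by two vector
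fields $b$, $\sigma$ and a driving function, and its maps need not have a
common fixed point. Their main theorem \cite[Theorem~7]{ITV} says that, for
small times, one may replace $(b,\sigma)$ by any other normalized pair and
keep the same hulls, at the price of a unique change of time and of driving
function.

The proof in \cite{ITV} looks for the family of M\"obius maps that carries one
chain to the other. It computes how the coefficients of a slit field change
under a M\"obius map, makes two poles cancel, and inverts the boundary flow of
a complete field by a formula with four cases. The result is then compared
with the velocity field of a general M\"obius family. Tochin's thesis
\cite[Section~1.2.2]{Tochin} returns to the theorem, again by composing the
given chain with a family of automorphisms.

The question we take up is whether these steps can be avoided. They can,
because the evolution of domains is recorded by two real functions at one
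interior point: the conformal radius, and the argument of the derivative of a
map that sends the growth point to infinity. That argument is a strictly
monotone function of the current value of the driving function. So we can
steer the second chain to reproduce both functions, and the only equation to
solve is its own L\"owner equation, with its linearization, at one point.

The closest earlier arguments concern the chordal and radial equations.
Lawler, Schramm and Werner \cite[Proposition~4.2]{LSW} compared the two $SLEs$
by Girsanov's theorem, and Marshall \cite{Marshall} gave an explicit
conversion between the two equations. Schramm and Wilson
\cite[proof of Theorem~3]{SW} normalized a chordal chain at an interior point
and computed its radial time and driving function.
Proposition~\ref{prop:radial} and formula \eqref{eq:ito} below extend their
computation to arbitrary $(b,\sigma)$. The chart in which $b$ is a cubic
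polynomial also occurs in \cite[Section~1.1]{Tochin}, where it is used to
classify slit fields.

The plan is as follows. Section~\ref{sec:prelim} contains the definitions.
In Section~\ref{sec:relations} we find the radial form of a chain and deduce
the main theorem, using no result of \cite{ITV}. The radial reduction and the
uniqueness of parameterization, which have separate proofs in
\cite[Theorems~6 and~8]{ITV}, come out along the way.

Section~\ref{sec:stochastic} is an application. One use of It\^o's formula
leads to the equivalence with radial $SLE$ and to the existence of a
generating curve \cite[Theorem~9 and Corollary~3]{ITV}. The Appendix checks
the background fact that the maps of a chain are surjective.

\section{Preliminaries}\label{sec:prelim}

We write $\HH$ for the upper half-plane and $\DD$ for the unit disk.
A \emph{driving function} is a continuous real function on an interval
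$[0,T)$, $T\le\infty$, that vanishes at $0$.

\subsection{The radial equation}
The radial chain driven by $\xi$ is the solution of
\begin{equation}\label{eq:radial}
 \partial_\tau f_\tau(z)
 =f_\tau(z)\,\frac{e^{i\xi_\tau}+f_\tau(z)}{e^{i\xi_\tau}-f_\tau(z)},
 \qquad f_0(z)=z\in\DD .
\end{equation}
The domain of $f_\tau$ consists of the points whose solution exists in $\DD$
on $[0,\tau]$. The map $f_\tau$ is injective, $f_\tau(0)=0$, and
$f_\tau'(0)=e^\tau$.

\subsection{Slit L\"owner chains}
Let $D$ be a simply connected hyperbolic domain. Fix a conformal isomorphism
$\phi:\HH\to D$, and let $\ell_n$ be the pushforward by $\phi$ of the vector
field $-z^{n+1}$. A \emph{normalized pair} consists of two fields
\[
 b=2\ell_{-2}+b_{-1}\ell_{-1}+b_0\ell_0+b_1\ell_1,\qquad
 \sigma=\ell_{-1}+\sigma_0\ell_0+\sigma_1\ell_1
\]
with real coefficients. Let $\{h_s\}_{s\in\RR}$ be the flow of $\sigma$, and
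put $V_s=(b\circ h_s)/h_s'$.

\begin{definition}[\cite{ITV}]
The \emph{normalized slit L\"owner chain} driven by $b$, $\sigma$ and a
driving function $u$ is the solution of
\begin{equation}\label{eq:chain}
 \partial_t g_t(z)=-V_{u_t}(g_t(z)),\qquad g_0(z)=z\in D .
\end{equation}
If $T(z)$ is the lifetime of this solution in $D$, then $D_t=\{z:T(z)>t\}$ is
the \emph{evolution domain} and $K_t=D\setminus D_t$ is the \emph{hull}.
\end{definition}

Each $g_t$ is a conformal map of $D_t$ onto $D$. This is part of the general
theory \cite[Theorem~1.11]{CDG}; a direct proof is in the Appendix.

The definition commutes with conformal changes of coordinate. In all proofs we
use the coordinate $-1/\phi^{-1}$, which puts the pole of $b$ at infinity.
Then $D=\HH$, $\ell_n(z)=(-1)^nz^{1-n}$, and
\begin{equation}\label{eq:fields}
 b(z)=2z^3-b_{-1}z^2+b_0z-b_1,\qquad \sigma(z)=-z^2+\sigma_0z-\sigma_1 .
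\end{equation}
As $\sigma$ is a real quadratic, the maps $h_s$ are M\"obius automorphisms of
$\HH$. From $\partial_s\log h_s'=\sigma'(h_s)=\sigma_0-2h_s$ we get
\begin{equation}\label{eq:A}
 A(s,p):=-\arg h_s'(p)=2\int_0^s\im h_r(p)\,dr,\qquad s\in\RR,\ p\in\HH .
\end{equation}

\section{Comparison of slit L\"owner chains}\label{sec:relations}

\subsection{The radial form of a chain}
Fix $z_0\in\HH$. For $t<T(z_0)$ let $p_t=g_t(z_0)$, and let
$q_t=\arg g_t'(z_0)$ be the continuous branch with $q_0=0$.
By \eqref{eq:chain},
\begin{equation}\label{eq:pq}
 \dot p_t=-V_{u_t}(p_t),\qquad \dot q_t=-\im V_{u_t}'(p_t).
\end{equation}
Put $G_t=h_{u_t}\circ g_t$ and $Z_t=X_t+iY_t=G_t(z_0)=h_{u_t}(p_t)$. The two
functions that record the evolution are
\begin{equation}\label{eq:data}
 \Lambda_t=4\int_0^tY_r^2\,dr,\qquad
 \theta_t=-\arg G_t'(z_0)=A(u_t,p_t)-q_t .
\end{equation}
The first is $C^1$ with positive derivative, and the second is a driving
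function.

\begin{lemma}\label{lem:cubic}
Let $b$ be as in \eqref{eq:fields}. For distinct points $w$ and $Z=X+iY$ of
$\HH$,
\begin{equation}\label{eq:cubic}
 i\im b'(Z)-\frac{b(w)-b(Z)}{w-Z}+\frac{b(w)-b(\bar Z)}{w-\bar Z}
 =-4iY(w-X).
\end{equation}
\end{lemma}

\begin{proof}
The left side is real-linear in $b$ and vanishes for $1$, $z$ and $z^2$. For
$z^3$ it equals $6iXY-w(Z-\bar Z)-(Z^2-\bar Z^2)=-2iY(w-X)$.
\end{proof}

Let $R_t:D_t\to\DD$ be the conformal isomorphism with $R_t(z_0)=0$ and
$iR_t'(z_0)>0$. It depends only on $D_t$ and $z_0$, and
$R_0(z)=(z-z_0)/(z-\bar z_0)$.

\begin{proposition}\label{prop:radial}
Let $\{f_\tau\}$ be the radial chain driven by $\theta\circ\Lambda^{-1}$. For
$t<T(z_0)$, the domain of $f_{\Lambda_t}$ is $R_0(D_t)$, and
$R_t=f_{\Lambda_t}\circ R_0$.
\end{proposition}

\begin{proof}
Fix $t_0<T(z_0)$ and put $k_t=h_{u_{t_0}}\circ g_t$, with the automorphism
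frozen at time $t_0$. Each $k_t$ maps $D_t$ conformally onto $\HH$, so
\begin{equation}\label{eq:R}
 R_t(z)=e^{-i\arg k_t'(z_0)}\,
 \frac{k_t(z)-k_t(z_0)}{k_t(z)-\overline{k_t(z_0)}} .
\end{equation}
In particular $R_t(z)$ is $C^1$ in $t$. At $t=t_0$ we have $k_t=G_t$, and
\eqref{eq:chain} gives $\partial_tk_t=-b(k_t)$ and
$\partial_t\log k_t'=-b'(k_t)$. Hence, for $z\ne z_0$, the logarithmic
$t$-derivative of \eqref{eq:R} at this time is the left side of
\eqref{eq:cubic} with $w=G_t(z)$ and $Z=Z_t$. At the same time
$R_t(z)=e^{i\theta_t}(w-Z_t)/(w-\bar Z_t)$, and therefore
\[
 \frac{\partial_tR_t(z)}{R_t(z)}=-4iY_t(w-X_t)
 =4Y_t^2\,\frac{e^{i\theta_t}+R_t(z)}{e^{i\theta_t}-R_t(z)} .
\]
Since $t_0$ was arbitrary, this is \eqref{eq:radial} in the time
$\tau=\Lambda_t$. So $R_t=f_{\Lambda_t}\circ R_0$ on $D_t$. The injective map
$f_{\Lambda_t}$ already takes $R_0(D_t)$ onto $\DD$, so its domain has no
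other points.
\end{proof}

Now take a second normalized chain, and mark everything attached to it by a
tilde. The point $z_0$ is the same for both chains.

\begin{corollary}\label{cor:criterion}
Let $T>0$, and let $\lambda:[0,T]\to[0,\infty)$ be any function such that
$z_0\in D_t\cap\tilde D_{\lambda(t)}$ for all $t\le T$. Then
$\tilde D_{\lambda(t)}=D_t$ for all $t\le T$ if and only if
\begin{equation}\label{eq:match}
 \tilde\Lambda_{\lambda(t)}=\Lambda_t\quad\text{and}\quad
 \tilde\theta_{\lambda(t)}=\theta_t\qquad\text{for all }t\le T .
\end{equation}
\end{corollary}

\begin{proof}
If \eqref{eq:match} holds, the two radial driving functions agree on
$[0,\Lambda_T]$, and the domains agree by Proposition~\ref{prop:radial}.

Conversely, equal domains give $\tilde R_{\lambda(t)}=R_t$. Comparing
derivatives at $z_0$ by Proposition~\ref{prop:radial}, we get
$\tilde\Lambda_{\lambda(t)}=\Lambda_t$. Thus $\tilde f_\tau=f_\tau$ for
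$\tau\le\Lambda_T$. By \eqref{eq:radial}, the radial driving functions agree
modulo $2\pi$ on $[0,\Lambda_T]$. They are continuous and start at $0$, so
they are equal there.
\end{proof}

\subsection{Passing from one pair of fields to another}
The following is \cite[Theorem~7]{ITV}, with a somewhat stronger uniqueness
statement.

\begin{theorem}\label{th:main}
Let $\{g_t\}_{t\ge0}$ be a normalized slit L\"owner chain in a simply
connected hyperbolic domain $D$, and let $(\tilde b,\tilde\sigma)$ be any
normalized pair. There exist $T_{\max},\tilde T_{\max}\in(0,\infty]$, a $C^1$
bijection $\lambda:[0,T_{\max})\to[0,\tilde T_{\max})$ with $\dot\lambda>0$,
and a driving function $\tilde u$ on $[0,\tilde T_{\max})$, such that the
chain driven by $\tilde b$, $\tilde\sigma$ and $\tilde u$ satisfies
\begin{equation}\label{eq:same}
 \tilde g_{\lambda(t)}^{-1}(D)=g_t^{-1}(D)
\end{equation}
for all $t\in[0,T_{\max})$.

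The pair $(\lambda,\tilde u)$ is unique. More precisely, if a function
$\lambda$ and a driving function $\tilde u$ satisfy \eqref{eq:same} on some
interval $[0,T]$, $T>0$, then $\lambda$ is uniquely determined on $[0,T]$ and
$\tilde u$ on $[0,\lambda(T)]$. No regularity of $\lambda$ need be assumed.
\end{theorem}

\begin{proof}
We have to solve \eqref{eq:match}. By \eqref{eq:A},
\[
 \partial_s\tilde A(s,p)=2\im\tilde h_s(p)>0 .
\]
So the equation $\tilde A(s,p)=a$ has at most one root $s=S(a,p)$. By the
implicit function theorem, $S$ is smooth and its domain is open in
$\RR\times\HH$. Also $S(0,p)=0$.

For $z_0\in\HH$, consider the following problem for
$(\lambda,P,Q)\in\RR\times\HH\times\RR$, with initial value $(0,z_0,0)$:
\begin{align}
 \dot\lambda&=\biggl(\frac{Y_t}{\im\tilde h_v(P)}\biggr)^{2},
 &&\text{where }v=S(\theta_t+Q,P),\label{eq:steer}\\
 \dot P&=-\dot\lambda\,\tilde V_v(P),
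 &&\dot Q=-\dot\lambda\,\im\tilde V_v'(P).\label{eq:move}
\end{align}
The right sides are smooth functions of $(\theta_t,Y_t,P,Q)$, and $\theta_t$,
$Y_t$ are given continuous functions on $[0,T(z_0))$. By the
Picard--Lindel\"of theorem the problem has a unique maximal solution.

\smallskip
\emph{Existence.} Choose any $z_0$, and let $[0,T_{\max})$ be the interval of
this solution. As $\dot\lambda>0$, the formula $\tilde u_{\lambda(t)}=v(t)$
defines a driving function on the range $[0,\tilde T_{\max})$ of $\lambda$.
In the time $\lambda$, equations \eqref{eq:move} are equations \eqref{eq:pq}
for the chain driven by $\tilde b$, $\tilde\sigma$ and $\tilde u$. Hence
$z_0\in\tilde D_{\lambda(t)}$, $P=\tilde p_{\lambda}$ and
$Q=\tilde q_{\lambda}$. Now \eqref{eq:steer} reads
\[
 \dot\lambda(t)\,\tilde Y_{\lambda(t)}^2=Y_t^2,\qquad
 \tilde\theta_{\lambda(t)}=\tilde A(v,P)-Q=\theta_t .
\]
This gives \eqref{eq:match}, and Corollary~\ref{cor:criterion} gives
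\eqref{eq:same}.

\smallskip
\emph{Uniqueness.} Let $(\lambda,\tilde u)$ satisfy \eqref{eq:same} on
$[0,T]$. Choose $z_0\in D_T$, so that \eqref{eq:match} holds by
Corollary~\ref{cor:criterion}. Its first equality shows that
$\lambda=\tilde\Lambda^{-1}\circ\Lambda$ is $C^1$, with $\lambda(0)=0$ and
$\dot\lambda=Y_t^2/\tilde Y_\lambda^2$. Its second equality shows that
$\tilde u_\lambda=S(\theta_t+\tilde q_\lambda,\tilde p_\lambda)$. Together
with \eqref{eq:pq} for the second chain, this says that
$(\lambda,\tilde p_\lambda,\tilde q_\lambda)$ is the solution of
\eqref{eq:steer}--\eqref{eq:move} on $[0,T]$ and that $\tilde u_\lambda=v$.
\end{proof}

\begin{remark*}
If $(\tilde b,\tilde\sigma)=(b,\sigma)$, then $\lambda(t)=t$, $\tilde u=u$
satisfy \eqref{eq:same} on every interval, so they are the only solution.
This is the uniqueness of parameterization \cite[Theorem~8]{ITV}.

For $D=\DD$ the convention of \cite{ITV} is $\phi(z)=-(z-2i)/(z+2i)$. Then
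$\phi(-1/z)=R_0(z)$ with $z_0=i/2$. So Proposition~\ref{prop:radial}
describes the hulls by a radial chain until they absorb the center of the disk,
as in \cite[Theorem~6]{ITV}.
\end{remark*}

\section{Hulls in the stochastic case}\label{sec:stochastic}

Let $u_t=\sqrt\kappa B_t$, where $\kappa>0$ and $B$ is a standard Brownian
motion under a probability measure $\mathbf P$. We keep the coordinate
\eqref{eq:fields} and fix $z_0\in\HH$.

\begin{theorem}\label{th:law}
There are positive stopping times $T_n\uparrow T(z_0)$ and probability
measures $\mathbf P_n$ equivalent to $\mathbf P$ such that
\[
 R_0(K_t)=K^{(n)}_{\Lambda_t},\qquad 0\le t\le T_n,
\]
where $\{K^{(n)}_\tau\}_{\tau\ge0}$ is a radial $SLE_\kappa$ under
$\mathbf P_n$. Thus, up to time $T_n$, the law of the hulls and that of a
time-changed radial $SLE_\kappa$ are mutually absolutely continuous.
\end{theorem}

\begin{proof}
Apply It\^o's formula to $\theta_t=A(u_t,p_t)-q_t$, in which $p$ and $q$ are
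adapted and $C^1$. With $u$ frozen, the time derivative is $\im b'(Z_t)$, as
in the proof of Proposition~\ref{prop:radial}. By \eqref{eq:A},
$\partial_sA=2Y_t$ and $\partial_s^2A=2\im\sigma(Z_t)$ at $(u_t,p_t)$. Using
\eqref{eq:fields}, we find
\begin{equation}\label{eq:ito}
 d\theta_t=2Y_t\bigl(\sqrt\kappa\,dB_t+\mu_t\,dt\bigr),\qquad
 \mu_t=(6-\kappa)X_t-b_{-1}+\frac{\kappa\sigma_0}{2}.
\end{equation}

Let $T_n$ be the first time at which $t+|u_t|+d(p_t,z_0)=n$, where $d$ is the
hyperbolic distance. If $T(z_0)$ is finite, then $p_t$ leaves every compact
subset of $\HH$ as $t\uparrow T(z_0)$. Hence $0<T_n<T(z_0)$ and
$T_n\uparrow T(z_0)$. Up to time $T_n\le n$, the point $Z_t$ stays in a
non-random compact subset of $\HH$.

The martingale $N_t=-\kappa^{-1/2}\int_0^{t\wedge T_n}\mu_r\,dB_r$ therefore
has bounded quadratic variation. By Girsanov's theorem
\cite[Chapter~VIII]{RY}, the density
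$\exp(N_\infty-\frac12\langle N\rangle_\infty)$ defines an equivalent
probability measure $\mathbf P_n$, under which
$\hat B_t=B_t+\kappa^{-1/2}\int_0^{t\wedge T_n}\mu_r\,dr$ is a Brownian
motion. The martingale $L_t=\int_0^t2Y_{r\wedge T_n}\,d\hat B_r$ has
$\langle L\rangle_\infty=\infty$. By the Dambis--Dubins--Schwarz theorem
\cite[Chapter~V]{RY}, $L_t=\beta_{\langle L\rangle_t}$ for a
$\mathbf P_n$-Brownian motion $\beta$. For $t\le T_n$ we have
$\langle L\rangle_t=\Lambda_t$, so \eqref{eq:ito} becomes
$\theta_t=\sqrt\kappa\,\beta_{\Lambda_t}$. By Proposition~\ref{prop:radial},
we may take for $K^{(n)}$ the radial hulls driven by $\sqrt\kappa\,\beta$.
\end{proof}

For radial $SLE_\kappa$ the following holds almost surely
(\cite{RS,LSW,LERW}; see also \cite[Chapter~6]{Lawler}). The limit
$\eta(\tau)=\lim_{\zeta\to e^{i\xi_\tau}}f_\tau^{-1}(\zeta)$ exists for all
$\tau$ and is continuous in $\tau$, and the domain of $f_\tau$ is a component
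of $\DD\setminus\eta[0,\tau]$.

\begin{corollary}
Almost surely, $\gamma(t)=\lim_{w\to\infty}G_t^{-1}(w)$, $t\ge0$, is a
continuous curve in $\HH\cup\RR\cup\{\infty\}$, and each $D_t$ is a component
of $\HH\setminus\gamma[0,t]$.
\end{corollary}

\begin{proof}
Since $R_t=e^{i\theta_t}(G_t-Z_t)/(G_t-\bar Z_t)$, Theorem~\ref{th:law} gives
$\gamma(t)=R_0^{-1}(\eta(\Lambda_t))$ for $t\le T_n$, where $\eta$ is the
curve of $K^{(n)}$. So the assertion holds almost surely on $[0,T(z_0))$,
simultaneously for all $z_0$ with rational coordinates. These intervals cover
$[0,\infty)$, because every $D_t$ is open and non-empty.
\end{proof}

In the same way, $\gamma$ inherits any property that almost surely holds for
all initial arcs of $\eta$ and is unaffected by M\"obius maps and
reparameterization. Simplicity for $\kappa\le4$ \cite{RS} and the Hausdorff
dimension $\min(2,1+\kappa/8)$ \cite{Beffara} are examples.

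\appendix
\section{The maps of a chain are surjective}

By the standard theory of differential equations, $D_T$ is open and $g_T$ is
holomorphic and injective on it. To see that $g_T(D_T)=\HH$, we show that
every solution of the reversed equation $\dot z=V_{u_{T-t}}(z)$ exists in
$\HH$ on all of $[0,T]$.

Let $z$ and $\zeta$ be two distinct solutions. The quantity
$\rho=|z-\zeta|/|z-\bar\zeta|$ is an increasing function of their hyperbolic
distance, so it does not change when an automorphism of $\HH$ is applied to
both. At a given time $t$, apply the fixed automorphism $h_{u_{T-t}}$, and
call the images $w$ and $Z$. At that time $\dot w=b(w)$ and $\dot Z=b(Z)$.
Taking real parts in the algebraic identity \eqref{eq:cubic}, we get
\[
 \partial_t\log\rho=-4\im w\,\im Z<0 .
\]
Thus the hyperbolic distance between two solutions decreases.

The field $V_{u_{T-t}}$ is bounded near $i$, uniformly in $t\in[0,T]$. So
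there is $\delta>0$ such that the solution started from $i$ at any time $t_0$
exists up to time $\min(t_0+\delta,T)$. Any other solution defined at $t_0$
stays within a bounded hyperbolic distance of this one. It therefore stays in
a compact subset of $\HH$ and exists equally long. Finitely many such steps
cover $[0,T]$.

\end{document}
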